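# A Direct Proof of the Outer Bound for Cooperative Multiple Access Channels with Delayed CSI at Transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders share a common message, one of them also holds an individual message, and both learn the state of a memoryless multiple access channel strictly causally. Zaidi and Shamai proved an outer bound on the capacity region of this model with a single auxiliary random variable. They first derived a bound with two auxiliary variables and then eliminated one, and they observed that a direct proof seemed difficult. We give a short direct proof. Deleting the first channel use, and moving the first state into the common message, leaves a transmission of the same kind. Two applications of the chain rule bound the information lost in this step, and iteration gives the theorem. The argument also yields the other two outer bounds of Zaidi and Shamai, and shows that the bound with one auxiliary variable is not always tight.

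## I. Introduction

This paper concerns a two-user multiple access channel (MAC) whose law depends on a memoryless state sequence $S^n$. Both encoders know a message $W_c$, and Encoder 1 alone knows a second message $W_1$. At time $i$ each encoder has seen $S^{i-1}$, while the decoder observes only the channel output. The central result of Zaidi and Shamai [1, Theorem 2] is that every rate pair in the capacity region satisfies

$$
\begin{aligned}
R_1&\le I(X_1;Y|V,X_2),\\
R_c+R_1&\le I(V,X_1,X_2;Y)-I(V,X_1,X_2;S),\\
0&\le I(V,X_2;Y)-I(V,X_2;S)
\end{aligned}\tag{1}
$$

for some inputs $(X_1,X_2)$ independent of $S$ and some finite-valued $V$ with $V\leftrightarrow(S,X_1,X_2)\leftrightarrow Y$.

The proof in [1, Appendices A and B] starts with two auxiliary variables. It treats the sum rate and the individual rate in separate chains of inequalities, which together use the Csiszár–Körner sum identity three times. It then obtains the last line of (1) by comparing the chains, introduces time sharing, and removes one auxiliary variable. The lack of a direct argument is noted in [1, Remark 2].

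Our proof rests on two observations.

1. The model reproduces itself after one channel use. Both encoders then know $S_1$, so the remaining $n-1$ uses form a transmission with common message $(W_c,S_1)$. It therefore suffices to analyze the first use, at which the inputs depend on the messages alone.
2. It is easier to bound $R_c$ than $R_c+R_1$. The right side of the last line of (1) is an upper bound on $R_c$, so that line follows from $R_c\ge0$. The sum-rate bound follows by addition.

The resulting proof consists of two short inequalities, (A-2) and (A-3), together with Fano's inequality and a routine convexity and compactness argument. It uses no result of [1].

### A. Related Work

The closest work is [1], and we know of no other proof of (1). The statement is due to its authors. So is the choice of auxiliary variable: when our recursion is unrolled, its $i$th step uses their variable $(W_c,S^{i-1},Y_{i+1}^n)$. A related converse with two auxiliary variables, for a model in which Encoder 1 knows the states noncausally, appears in [2]. The conference paper [3] uses a separate expression for each rate, as we do, but for achievability. For one encoder, Choudhuri, Kim and Mitra [4] obtain an expression like the sum-rate bound in (1) by means of the sum identity.

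Lapidoth and Steinberg [5] let the encoders send a description of past states as a common message. Our first observation is a counterpart of that idea for converses. Summing one-step inequalities goes back at least to the converse of Gel'fand and Pinsker [6], and (A-2) is an inequality of their type. The cancellation behind it is the same as in the sum identity [7], whose telescoping form is discussed by Kramer [8]. Describing an auxiliary variable through a convex hull is also classical; see, e.g., [9]. Our contribution is to close the recursion within the cooperative model and to bound the two rates separately, so that a second auxiliary variable never arises.

### B. Outline and Notation

Section II defines the model. Section III states the outer bound, explains the proof and derives two consequences. Section IV concludes. Appendices A and B contain the whole proof of (1), and Appendices C and D treat the consequences. Results of [1] are numbered as in its arXiv version.

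We write $Y_i^n=(Y_i,\dots,Y_n)$ and $Y^n=Y_1^n$, and regard an empty sequence as a constant. The notation $A\leftrightarrow B\leftrightarrow C$ denotes a Markov chain. Information is measured in bits, $h_2$ is the binary entropy function, and $\oplus$ is addition modulo 2.

## II. Problem Setup

The alphabets $\mathcal S,\mathcal X_1,\mathcal X_2$ are finite, and the output alphabet $\mathcal Y$ is finite or countable. The state law is $Q_S$ and the channel law is $W_{Y|X_1,X_2,S}$.

**Definition 1.** A *transmission of length $n$* consists of independent finite-valued messages $W_c$ and $W_1$, not necessarily uniform, and encoding maps

$$
X_{1,i}=\phi_{1,i}(W_c,W_1,S^{i-1}),\qquad X_{2,i}=\phi_{2,i}(W_c,S^{i-1}),\qquad i=1,\dots,n. \tag{2}
$$

The messages, states and outputs have the joint law

$$
P(w_c)P(w_1)\prod_{i=1}^nQ_S(s_i)\,W_{Y|X_1,X_2,S}(y_i|x_{1,i},x_{2,i},s_i). \tag{3}
$$

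The *information pair* of the transmission is

$$
J=\big(I(W_c;Y^n),\ I(W_1;Y^n|W_c)\big). \tag{4}
$$

**Definition 2.** An $(M_c,M_1,n,\epsilon)$ *code* is a transmission of length $n$ whose messages are uniform on sets of sizes $M_c$ and $M_1$, together with a function of $Y^n$ that equals $(W_c,W_1)$ with probability at least $1-\epsilon$. A nonnegative pair $(R_c,R_1)$ is *achievable* if each $\epsilon>0$ admits such a code with $M_c\ge2^{nR_c}$ and $M_1\ge2^{nR_1}$. The capacity region $\mathcal C_{\text{s-c}}$ consists of the achievable pairs and their limits.

## III. Strictly Causal States at Both Encoders

### A. Outer Bound on the Capacity Region

Denote by $\mathcal P$ the set of laws

$$
P_{S,V,X_1,X_2,Y}=Q_S\,P_{X_1,X_2}\,P_{V|S,X_1,X_2}\,W_{Y|X_1,X_2,S} \tag{5}
$$

in which $V$ is finite-valued. The region $\mathcal R^{\text{out}}_{\text{s-c}}$ of [1] consists of the nonnegative pairs that satisfy (1) under some law in $\mathcal P$.

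To each law in $\mathcal P$ we attach the two numbers

$$
\begin{aligned}
I_c&=I(V,X_2;Y)-I(V,X_2;S),\\
I_1&=I(X_1;Y|V,X_2)-I(X_1;S|V,X_2)\\
&=H(X_1|V,X_2,S)-H(X_1|V,X_2,Y),
\end{aligned}\tag{6}
$$

and we set

$$
\mathcal R=\{(r_c,r_1)\in\mathbb R^2:\ r_c\le I_c\text{ and }r_1\le I_1\text{ for some law in }\mathcal P\}. \tag{7}
$$

Points of $\mathcal R$ may have negative coordinates. We write $\mathcal R_+$ for its intersection with the nonnegative quadrant.

**Theorem 1.** For every channel of Section II,

$$
\mathcal C_{\text{s-c}}\subseteq\mathcal R_+\subseteq\mathcal R^{\text{out}}_{\text{s-c}}. \tag{8}
$$

In particular, [1, Theorem 2] holds.

**Proof:** See Appendix A.

The only property of $\mathcal R$ that requires a separate argument is the following.

**Proposition 1.** The set $\mathcal R$ is closed and convex. It does not change if $V$ may take countably many values.

**Proof:** See Appendix B.

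**Remark 1.** The proof of Theorem 1 compares the information pair $J$ of a transmission with the pair $J'$ of its last $n-1$ uses, whose common message is $(W_c,S_1)$. The choice $V=(W_c,Y_2^n)$ shows that

$$
J-J'\in\mathcal R. \tag{9}
$$

Hence $J$ is a sum of $n$ points of $\mathcal R$. Definition 1 allows nonuniform messages and omits the decoder so that this step can be repeated. $\square$

### B. Comparison of the Outer Bounds

Two further outer bounds are proved in [1]. The region $\tilde{\mathcal R}^{\text{out}}_{\text{s-c}}$ of [1, Theorem 1] consists of the nonnegative pairs with

$$
\begin{aligned}
R_1&\le I(U,X_1;Y|V,X_2)-I(U,X_1;S|V,X_2),\\
R_c+R_1&\le I(U,V,X_1,X_2;Y)-I(U,V,X_1,X_2;S),
\end{aligned}\tag{10}
$$

for some law in $\mathcal P$ with $I_c\ge0$ and some finite-valued $U$ with $(U,V)\leftrightarrow(S,X_1,X_2)\leftrightarrow Y$. The region $\breve{\mathcal R}^{\text{out}}_{\text{s-c}}$ of [1, Proposition 1] consists of the nonnegative pairs with

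$$
R_1\le I(X_1;Y|X_2,S),\qquad R_c+R_1\le I(X_1,X_2;Y), \tag{11}
$$

for some inputs independent of $S$. Theorem 1 implies both bounds.

**Proposition 2.** $\mathcal R_+=\tilde{\mathcal R}^{\text{out}}_{\text{s-c}}\subseteq\breve{\mathcal R}^{\text{out}}_{\text{s-c}}$.

**Proof:** See Appendix C.

The next example shows that the second inclusion in (8) can be strict.

**Example 1.** We use the channel of [1, Example 2]. The inputs are binary. The state is $S=(Z_0,Z_1)$, where $Z_0$ and $Z_1$ are independent Bernoulli$(q)$ variables and $h_2(q)=1/2$. The output is

$$
Y=(X_1\oplus Z_{X_1\oplus X_2},\ X_2). \tag{12}
$$

The pair $(R_c,R_1)=(1/2,1)$ belongs to $\mathcal R^{\text{out}}_{\text{s-c}}$ but not to $\mathcal R_+$. Hence $\mathcal C_{\text{s-c}}\ne\mathcal R^{\text{out}}_{\text{s-c}}$ for this channel.

**Proof:** See Appendix D.

**Remark 2.** It is asserted in [1, Section III-A] that a constant $U$ turns (10) into (1), so that $\tilde{\mathcal R}^{\text{out}}_{\text{s-c}}=\mathcal R^{\text{out}}_{\text{s-c}}$. However, a constant $U$ leaves the term $-I(X_1;S|V,X_2)$, which need not vanish. Example 1 and Proposition 2 show that the two regions can differ. This does not affect the validity of [1, Theorem 2], which needs only the inclusion $\tilde{\mathcal R}^{\text{out}}_{\text{s-c}}\subseteq\mathcal R^{\text{out}}_{\text{s-c}}$. $\square$

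## IV. Concluding Remarks

Treating an elapsed state as part of the common message reduces the converse to a statement about one channel use. That statement gives all three outer bounds of [1] for states known strictly causally at both encoders. Through (11), it also gives the converse parts of the sum-capacity result [1, Proposition 3] and the capacity result [1, Theorem 4]. Example 1 answers negatively the question, left open in [1], of whether (1) is always tight. We have not revisited the coding schemes of [1], and we do not determine the capacity region in general.

## Appendix

### A. Proof of Theorem 1

*1) Deleting the first channel use.* Take any transmission of length $n\ge1$ and abbreviate

$$
(S,X_1,X_2,Y)=(S_1,X_{1,1},X_{2,1},Y_1),\qquad F=Y_2^n,\qquad V=(W_c,F).
$$

The variables $W_c,W_1,S$ are mutually independent. By (2), $X_2$ is a function of $W_c$, and $X_1$ is a function of $(W_c,W_1)$. Thus $(X_1,X_2)$ is independent of $S$. Since $y_1$ occurs in only one factor of (3),

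$$
(W_c,W_1,F)\leftrightarrow(S,X_1,X_2)\leftrightarrow Y. \tag{A-1}
$$

The law of $(S,V,X_1,X_2,Y)$ therefore has the form (5). Because $V$ determines $X_2$, we may replace $(V,X_2)$ by $V$ in (6).

Summing (3) over $y_1$ shows that the uses $2,\dots,n$ form a transmission of length $n-1$ with messages $(W_c,S)$ and $W_1$. The information pairs before and after the deletion are

$$
J=\big(I(W_c;Y,F),\ I(W_1;Y,F|W_c)\big),\qquad
J'=\big(I(W_c,S;F),\ I(W_1;F|W_c,S)\big).
$$

*2) Bounding the loss.* The first coordinate of $J-J'$ satisfies

$$
\begin{aligned}
I(W_c;Y,F)-I(W_c,S;F)&\overset{(a)}{=}I(W_c;Y|F)-I(F;S|W_c)\\
&\overset{(b)}{\le}I(V;Y)-I(V;S)=I_c,
\end{aligned}\tag{A-2}
$$

where $(a)$ cancels $I(W_c;F)$ by the chain rule, and $(b)$ uses $I(F;Y)\ge0$ and $I(W_c;S)=0$. The second coordinate satisfies

$$
\begin{aligned}
I(W_1;Y,F|W_c)-I(W_1;F|W_c,S)&\overset{(c)}{=}H(W_1|V,S)-H(W_1|V,Y)\\
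&\overset{(d)}{=}I_1+H(W_1|V,X_1,S)-H(W_1|V,X_1,Y)\\
&\overset{(e)}{\le}I_1,
\end{aligned}\tag{A-3}
$$

where $(c)$ uses $H(W_1|W_c)=H(W_1|W_c,S)$; $(d)$ is the chain rule, since $(V,W_1)$ determines $X_1$; and $(e)$ holds because (A-1) gives

$$
H(W_1|V,X_1,S)=H(W_1|V,X_1,S,Y)\le H(W_1|V,X_1,Y).
$$

Hence $J-J'\in\mathcal R$. (If $\mathcal Y$ is infinite, $V$ takes countably many values, which Proposition 1 permits.)

*3) The first inclusion.* After $n$ deletions the information pair is $(0,0)$. So $J$ is a sum of $n$ points of $\mathcal R$, and $J/n\in\mathcal R$ by convexity.

Let $(R_c,R_1)$ be achievable, and take a code as in Definition 2 with $\epsilon\le1/2$. Fano's inequality gives

$$
I(W_c;Y^n)\ge(1-\epsilon)nR_c-h_2(\epsilon),\qquad
I(W_1;Y^n|W_c)\ge(1-\epsilon)nR_1-h_2(\epsilon).
$$

Lowering the coordinates of a point of $\mathcal R$ keeps it in $\mathcal R$, so

$$
\big((1-\epsilon)R_c-h_2(\epsilon),\ (1-\epsilon)R_1-h_2(\epsilon)\big)\in\mathcal R .
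$$

Now let $\epsilon\to0$. Since $\mathcal R$ is closed, it contains every achievable pair and every limit of such pairs. Thus $\mathcal C_{\text{s-c}}\subseteq\mathcal R_+$.

*4) The second inclusion.* If $0\le R_c\le I_c$ and $0\le R_1\le I_1$, then

$$
R_1\le I_1\le I(X_1;Y|V,X_2),\qquad R_c+R_1\le I_c+I_1,\qquad 0\le I_c .
$$

By the chain rule, $I_c+I_1=I(V,X_1,X_2;Y)-I(V,X_1,X_2;S)$. These are therefore the three inequalities of (1). $\square$

### B. Proof of Proposition 1

For an arbitrary law $p$ of $(S,X_1,X_2)$, let $Y$ be the channel output and put

$$
\begin{aligned}
c(p)&=I(S,X_1,X_2;Y),\\
f(p)&=H(S|X_2)-I(S,X_1;Y|X_2),\\
g(p)&=H(X_1|X_2,S)-H(X_1|X_2,Y).
\end{aligned}
$$

These functions are continuous on the simplex of laws, and $c$ is concave. (For countable $\mathcal Y$, write them using entropies $H(A)$ and $H(A|Y)$ of subtuples $A$ of $(S,X_1,X_2)$. The series for $H(A|Y)$ converges uniformly in $p$, because its $y$th term is at most a constant times $\sum_{s,x_1,x_2}W_{Y|X_1,X_2,S}(y|x_1,x_2,s)$.)

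Let $\mathcal K$ be the convex hull of the points $(p,f(p),g(p))$. It is compact, being the convex hull of a compact set in a finite-dimensional space. Let $\mathcal K_0$ consist of the points $(p,\alpha,\beta)\in\mathcal K$ with

$$
p(s,x_1,x_2)=Q_S(s)\sum_{s'}p(s',x_1,x_2)\quad\text{for all }s,x_1,x_2 .
$$

These constraints are linear, so $\mathcal K_0$ is compact and convex.

Choosing $V$ in (5) amounts to writing $p=Q_SP_{X_1,X_2}$ as a mixture $\sum_vP_V(v)p_v$ of conditional laws. The Markov chain in (5) gives $I(V,X_2;Y)=c(p)-I(S,X_1;Y|V,X_2)$, and hence

$$
I_c=c(p)-H(Q_S)+\sum_vP_V(v)f(p_v),\qquad I_1=\sum_vP_V(v)g(p_v). \tag{B-1}
$$

It follows that

$$
\mathcal R=\{(r_c,r_1):\ r_c\le c(p)-H(Q_S)+\alpha,\ \ r_1\le\beta\ \text{ for some }(p,\alpha,\beta)\in\mathcal K_0\}. \tag{B-2}
$$

Both upper bounds are continuous concave functions on the compact convex set $\mathcal K_0$, so $\mathcal R$ is closed and convex. Countable mixtures also lie in the closed convex set $\mathcal K$, so a countably valued $V$ adds no points. $\square$

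### C. Proof of Proposition 2

With $U$ constant, the right sides of (10) are $I_1$ and $I_c+I_1$. Since $0\le R_c\le I_c$ implies $I_c\ge0$, we get $\mathcal R_+\subseteq\tilde{\mathcal R}^{\text{out}}_{\text{s-c}}$.

For a general $U$, the right sides are $I_1-d$ and $I_c+I_1-d$, where

$$
d=I(U;S|V,X_1,X_2)-I(U;Y|V,X_1,X_2)\ge0
$$

by data processing. Any pair in $\tilde{\mathcal R}^{\text{out}}_{\text{s-c}}$ thus satisfies $0\le R_1\le I_1$ and $R_c\le I_c+I_1-R_1$. The point $(I_c,I_1)$ lies in $\mathcal R$. So does $(I_c+I_1,0)$, as one sees by replacing $V$ with $(V,X_1)$. The segment joining them contains $(I_c+I_1-R_1,R_1)$, so convexity gives $(R_c,R_1)\in\mathcal R_+$.

Finally, every law in $\mathcal P$ satisfies

$$
\begin{aligned}
I_1&\overset{(a)}{\le}I(X_1;Y|V,X_2,S)\le I(V,X_1;Y|X_2,S)\overset{(b)}{=}I(X_1;Y|X_2,S),\\
I_c+I_1&\overset{(c)}{=}I(X_1,X_2;Y)+I(V;Y|X_1,X_2)-I(V;S|X_1,X_2)\overset{(d)}{\le}I(X_1,X_2;Y),
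\end{aligned}\tag{C-1}
$$

where $(a)$ uses $H(X_1|V,X_2,Y)\ge H(X_1|V,X_2,S,Y)$; $(c)$ uses the independence of the inputs from $S$; and $(b)$ and $(d)$ use the Markov chain in (5). Hence $\mathcal R_+\subseteq\breve{\mathcal R}^{\text{out}}_{\text{s-c}}$. $\square$

### D. Analysis of Example 1

Membership in $\mathcal R^{\text{out}}_{\text{s-c}}$ was shown in [1, Appendix G], and we recall the choice made there. Take independent uniform inputs and $V=Z_{X_1\oplus X_2}$. Then $V$ is Bernoulli$(q)$ and independent of the inputs, and $Y=(X_1\oplus V,X_2)$. Consequently,

$$
\begin{gathered}
I(X_1;Y|V,X_2)=I(V,X_2;Y)=1,\qquad I(V,X_1,X_2;Y)=2,\\
I(V,X_2;S)\le I(V,X_1,X_2;S)=\tfrac12 ,
\end{gathered}
$$

and $(1/2,1)$ satisfies (1).

To exclude this pair from $\mathcal R_+$, we adapt the argument that [1] applies to its inner bound. Take any law in $\mathcal P$ with $I_1\ge1$. Since $X_1$ is binary, (6) forces

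$$
H(X_1|V,X_2,S)=1,\qquad H(X_1|V,X_2,Y)=0. \tag{D-1}
$$

In particular, $X_1$ is uniform and independent of $(V,X_2,S)$.

Condition on a value $(v,x_2)$ of positive probability. The first output component equals $Z_{x_2}$ when $X_1=0$, and $1\oplus Z_{1\oplus x_2}$ when $X_1=1$. The conditional law of $S$ is the same in both cases. By (D-1), these two binary variables have disjoint supports, so each is constant. Hence $(V,X_2)$ determines $S$, and $I(V,X_2;S)=H(S)=1$.

Also, (D-1) gives $I(X_1;Y|V,X_2)=1$, so $I(V,X_2;Y)\le H(Y)-1\le1$. Therefore $I_c\le0$, and $(1/2,1)\notin\mathcal R_+$. $\square$

## References

[1] A. Zaidi and S. Shamai (Shitz), "On cooperative multiple access channels with delayed CSI at transmitters," *IEEE Trans. Inf. Theory*, vol. 60, no. 10, 2014. arXiv:1409.0454.

[2] A. Zaidi, P. Piantanida, and S. Shamai (Shitz), "Capacity region of cooperative multiple access channel with states," *IEEE Trans. Inf. Theory*, vol. 59, pp. 6153–6174, 2013. See also arXiv:1201.3278.

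[3] A. Zaidi, P. Piantanida, and S. Shamai (Shitz), "Multiple access channel with states known noncausally at one encoder and only strictly causally at the other encoder," in *Proc. IEEE Int. Symp. Information Theory*, 2011, pp. 2801–2805. arXiv:1105.5975.

[4] C. Choudhuri, Y.-H. Kim, and U. Mitra, "Causal state communication," *IEEE Trans. Inf. Theory*, vol. 59, no. 6, 2013. arXiv:1203.6027.

[5] A. Lapidoth and Y. Steinberg, "The multiple-access channel with causal side information: Common state," *IEEE Trans. Inf. Theory*, vol. 59, pp. 32–50, 2013.

[6] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Problems of Control and Information Theory*, vol. 9, no. 1, pp. 19–31, 1980.

[7] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, pp. 339–348, 1978.

[8] G. Kramer, "Teaching IT: An identity for the Gelfand–Pinsker converse," *IEEE Information Theory Society Newsletter*, vol. 61, no. 4, 2011.

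[9] H. S. Witsenhausen and A. D. Wyner, "A conditional entropy bound for a pair of discrete random variables," *IEEE Trans. Inf. Theory*, vol. 21, no. 5, pp. 493–501, 1975.
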